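\documentclass[12pt,journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\pf}{\noindent{\sc Proof.} }
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rt}{rt}
\def\G{\mathbf G}

\begin{document}
\title{Pebble Motion on Graphs with Rotations:\\ Tight Bounds on the Group Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When every vertex of an $n$-vertex graph carries a pebble, a move rotates the pebbles along disjoint cycles. Yu and Rus proved that the group generated by these moves has diameter $O(n^2)$. We determine this diameter up to a constant factor whenever it exceeds a fixed multiple of $n\log n$. For a 2-edge-connected graph other than a cycle, it is $O(n^2/s+n\log n)$, and it is $\Omega(n^2/s)$ if $s\le n/2$, where $n-s$ is the largest number of edges that pairwise form cuts. If the minimum degree is at least three, the diameter is $O(n)$, which is best possible. If the degrees are also bounded, it is within a constant factor of the routing number via matchings. In particular, it is $\Theta(\log n)$ for random cubic graphs, where the best previous bound was $O(\log^9 n)$.
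\end{abstract}

\section{Introduction}\label{sec:intro}

A tile of the 15-puzzle can move only into the empty cell. The same rule governs {\em pebble motion on graphs}, for which Wilson \cite{Wil} and Kornhauser et al.\ \cite{KMS} described the solvable instances. The latter also showed that the worst instances on $n$ vertices take $\Theta(n^3)$ moves. Robots that move in step do not need an empty cell, since all robots on a cycle can advance together. Yu and Rus \cite{YR} added such moves to the model, obtaining {\em pebble motion with rotations}. Their feasibility test and planning algorithm rest on a theorem about fully occupied graphs: the rotations generate a permutation group $\G$ of diameter $O(n^2)$. This diameter is the number of time steps needed by the hardest solvable instance.

Foerster et al.\ \cite{Foe} showed that a cycle with one chord of span two needs $\Omega(n^2)$ steps, so any better bound must depend on the graph. The closest work in this direction is that of McManamon and Yu \cite{MY}. For a cycle with a chord of span $s$, they proved a lower bound of $\Omega(n^2/s)$ and left the order undetermined for growing $s$. Their upper bounds simulate routing via matchings \cite{ACG} by rotations, as had been done on grids \cite{Dem}. Among other results, they obtained $O(n)$ for 3-connected planar cubic graphs and $O(\log^9n)$ for random cubic graphs, leaving open the gap to $\Omega(\log n)$. For bridgeless cubic graphs in general, their stated bound remains $O(n^2)$. In the model without rotations, Nakamigawa and Sakuma \cite{NS} studied which graphs attain the cubic worst case. They showed that two long cycles sharing a vertex need $\Theta(n^2\log n)$ single moves, a counterpart of the term $n\log n$ below.

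In this paper, we prove three bounds for a 2-edge-connected graph $G$ that is not a cycle; all other graphs reduce to this case. First, the diameter is $O(n^2/s+n\log n)$, where the parameter $s$ extends the span of a chord to arbitrary graphs. Together with a matching lower bound, this gives the order of the diameter of every graph for which it exceeds a fixed multiple of $n\log n$, and of every cycle with a chord. Second, the diameter is $O(n^2/k)$, where $k$ counts the vertices of degree at least three and their neighbors. This is tight for every $k$, and it is $O(n)$ for minimum degree three, with no assumption of planarity or bounded degree. Third, if the degrees and the paths of degree two vertices are bounded, the diameter has the same order as the routing number. The main tool is that, in bounded degree, any number of disjoint local 3-cycles can be performed in a constant number of moves, even when the graph has no short cycles.

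Section~\ref{sec:model} fixes the model and collects basic facts. Section~\ref{sec:local} treats graphs of bounded degree. Section~\ref{sec:forks} proves the bound $O(n^2/k)$, and Section~\ref{sec:general} proves the bounds in terms of $s$. Section~\ref{sec:conclusion} concludes.

\section{Pebble Motion with Rotations}\label{sec:model}

Let $G=(V,E)$ be a simple graph with $|V|=n$ and a pebble on each vertex. A {\em cycle system} is a union of vertex-disjoint cycles. Orienting its cycles gives a permutation of $V$, called a {\em move}. The moves generate a group $\G$. The {\em length} $|g|$ of $g\in\G$ is the least number of moves with product $g$, and $\diam(\G)$ is the largest length. Products are read from right to left, and $g$ carries the pebble on $v$ to $g(v)$.

No pebble crosses a bridge, and different 2-edge-connected components can move at the same time. Hence $\diam(\G)$ is the maximum over these components. A cycle on $n$ vertices has diameter $\lfloor n/2\rfloor$. {\em From now on, $G$ is 2-edge-connected and is not a cycle.}

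\begin{theorem}[Yu and Rus \cite{YR}]\label{t:yr}
The group $\G$ contains $\mathbf{A_n}$, and $\diam(\G)=O(n^2)$.
\end{theorem}

One move turns an odd element of $\G$ into an even one, so upper bounds need only be proved for even permutations.

A {\em fork} is a vertex of degree at least three. We write $N[Z]$ for a vertex set $Z$ together with its neighbors, and $k$ for the number of vertices that are forks or neighbors of forks. Two edges are {\em in series} if they are equal or form a cut. This is an equivalence relation. Deleting a class of $L$ edges leaves $L$ components, which the class joins in a ring. The {\em span} of $G$ is $s=n-L\ge1$, where $L$ is the size of a largest class. For a cycle with one chord, $s$ is the distance along the cycle between the ends of the chord.

A {\em batch} is a product of disjoint 3-cycles, and a {\em $q$-batch} has at most $q$ of them.

\begin{lemma}[Batches]\label{l:batch}
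If $1\le q\le n$ and every $q$-batch has length at most $t$, then $\diam(\G)=O(tn/q)$.
\end{lemma}
\pf Every permutation is a product of two involutions. Hence an even permutation is a product of two even involutions and possibly a pair of transpositions. Since $(a\,b)(c\,d)=(a\,b\,c)(b\,c\,d)$, it is a product of at most six batches. Each of these is a product of $O(n/q)$ $q$-batches. \qed

\begin{lemma}[Covering]\label{l:cover}
The edges of a bridgeless multigraph of maximum degree $\Delta$ can be covered by $5\Delta$ cycle systems, where loops and pairs of parallel edges count as cycles.
\end{lemma}
\pf By Seymour's theorem \cite{Sey}, some orientation has a circulation with values in $\{1,\dots,5\}$. Form a bipartite multigraph on two copies of the vertex set, with an edge $uv'$ for each unit of flow from $u$ to $v$. Add padding edges $vv'$ to make it $5\Delta$-regular, and split it into $5\Delta$ perfect matchings. Without its padding, each matching is a cycle system. \qed

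Given a spanning tree of a multigraph, a {\em link} is an edge outside the tree. It {\em covers} the tree edges on the path between its ends. The next lemma is a form of the cut coloring of DeVos, Johnson and Seymour \cite{DJS}.

\begin{lemma}[Link Coloring]\label{l:links}
The links can be 3-colored so that every tree edge covered by two or more links is covered by links of two colors.
\end{lemma}
\pf Root the tree. Order the links by the depth of the highest vertex of their tree paths, smallest depth first. Two links conflict if they are the first two links covering some tree edge. Suppose that $f'$ is first and $f$ is second for an edge $e$. Then $f'$ also covers every edge above $e$ on the path of $f$. So $f$ conflicts with at most one earlier link on each of the two descending parts of its path, and greedy coloring uses three colors. \qed

\section{Group Diameters for Graphs of Bounded Degree}\label{sec:local}

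In this section, {\em bounded} means bounded in terms of the constants $\Delta$ and $\rho$. We often use the following consequence of greedy coloring. In a graph of bounded degree, a family of vertex sets of bounded diameter, with each vertex in boundedly many of them, splits into boundedly many subfamilies of disjoint sets.

\subsection{Simultaneous Local Permutations}

\begin{theorem}[Local Permutations]\label{t:local}
Let $K$ be a bridgeless graph, not necessarily connected, of maximum degree at most $\Delta$. Let $\pi_1,\dots,\pi_t$ be even permutations with disjoint supports, each contained in the ball of radius $\rho$ around some fork of $K$. Then $\pi_1\cdots\pi_t$ is a product of a bounded number of moves of $K$.
\end{theorem}

A family of 3-cycles whose supports have bounded diameter is {\em controlled} if every product of disjoint members has bounded length. This property survives bounded unions and conjugation by an element of bounded length. The family {\em joins} an edge if the ends of the edge are connected by a bounded sequence of members in which consecutive supports overlap.

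Let $A$ and $B$ be cycle systems with no common cycle. The components of $A\cap B$ are paths, possibly single vertices, which we call {\em contacts}. Their ends are the forks of $A\cup B$. A {\em gap} of $A$ is a part of a cycle of $A$ leading from one contact to the next, which may be the same contact. Gaps of $B$ are defined likewise. The pair $(A,B)$ is {\em good} if every gap of $A$ has at least $2$ edges and every gap of $B$ has at least $50$.

\medskip
\noindent{\sc Proof of Theorem~\ref{t:local}.}
Suppose that each support lies in a connected subgraph of bounded size, and that one controlled family joins all edges of these subgraphs. A set of 3-cycles whose supports form a connected hypergraph generates the alternating group on their union. So each $\pi_i$ is a bounded word in nearby members of the family. Split the $\pi_i$ into boundedly many classes in which these words act on disjoint sets, and run the words of a class in parallel. This gives a bounded length. It remains to find such a family.

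Call a subgraph {\em small} if it is 2-edge-connected, is not a cycle, and has fewer than $400$ vertices. The 3-cycles inside small subgraphs form a controlled family, by Theorem~\ref{t:yr} and because disjoint subgraphs can move together. With Lemmas~\ref{l:pairs} and~\ref{l:contacts} below, we obtain a controlled family that joins every edge at a fork. By the first paragraph, the family of all 3-cycles inside the sets $N[v]$, for forks $v$, is then controlled.

Cover $K$ as in Lemma~\ref{l:cover} and orient each system. Any other edge $e$ within distance $\rho$ of a fork is reached from a nearest fork $v$ through vertices of degree two. A system containing $e$ contains this whole path. If $\zeta$ is its move, both ends of $e$ lie in $\zeta^i\{\zeta^{-1}v,v,\zeta v\}$ for some $|i|\le\rho$. Adding the conjugates of our family by these powers $\zeta^i$ completes the proof. \qed

Call a cycle {\em short} if it has fewer than $200$ vertices, and {\em long} otherwise.

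\begin{lemma}[Thinning]\label{l:thin}
Let $A$ be a cycle system in $K$. The edges outside $A$ can be covered by boundedly many cycle systems $B$, each sharing no cycle with $A$, such that:

1. every short cycle of $A$ has at most one contact, which uses at most half of its edges;

2. every gap on a long cycle of $A$ has at least $50$ edges.
\end{lemma}
\pf Partition the vertices of each long cycle into paths of $200$ to $399$ vertices. These paths and the short cycles are the {\em pieces}. Contract the edges of all pieces, keeping any other edges as loops or parallel edges, and apply Lemma~\ref{l:cover}. Lift each resulting system to $K$ by crossing each visited piece along a shortest path in that piece. The lifted systems $B'$ cover the edges outside $A$, and each meets each piece in at most one path.

Fix $B'$ and let $K'=A\cup B'$. A piece contains at most two forks of $K'$. So each piece of a long cycle contains a run of $66$ consecutive vertices of degree two in $K'$. Form new pieces, again of bounded size, by cutting the long cycles at one edge inside each chosen run instead. Repeat the construction in $K'$ with the new pieces, and discard any cycles shared with $A$.

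Over all $B'$, the resulting systems $B$ cover the edges outside $A$ and satisfy property 1. Since $B$ meets a new piece in at most one path, a gap on a long cycle cannot lie inside a piece. It therefore contains a cut edge, and with it the whole run. \qed

\begin{lemma}[Good Pairs]\label{l:pairs}
There are boundedly many good pairs with the following property. If $e$ is an edge at a fork $v$ of $K$, then either $e$ lies in a small subgraph, or for one of the pairs $(A,B)$, the edge $e$ lies in $A\cup B$ and $v$ is a fork of $A\cup B$.
\end{lemma}
\pf Cover $K$ by Lemma~\ref{l:cover}. Split each system into a system of long cycles and boundedly many systems of short cycles at mutual distance at least $50$. Apply Lemma~\ref{l:thin} to each of these. Let $A_0$ be one that contains $e$, let $f\notin A_0$ be an edge at $v$, and let $B_0$ be a system from Lemma~\ref{l:thin} that contains $f$.

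Suppose that $A_0$ consists of short cycles. If the cycle of $B_0$ through $v$ is short, the two cycles through $v$ form a small subgraph. Otherwise, let $B$ consist of the long cycles of $B_0$. A gap of $B$ either joins two different cycles of $A_0$ or is a long cycle minus a contact of fewer than $100$ edges. Gaps of $A_0$ have at least two edges by property 1. So $(A_0,B)$ is good.

Suppose that $A_0$ consists of long cycles. Apply Lemma~\ref{l:thin} to the system $B_0$ in the graph $A_0\cup B_0$. For each resulting system $A_1$, the gaps of $B_0$ with respect to $A_1$ have at least two edges. The gaps of $A_1$ with respect to $B_0$ are gaps of $A_0$, so they have at least $50$. Hence $(B_0,A_1)$ is good. Choose $A_1$ to contain $e$ if $e\notin B_0$, and to contain the other edge of $A_0$ at $v$ if $e\in B_0$. \qed

The next lemma lets us address an arbitrary set of contacts with boundedly many cycle systems.

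\begin{lemma}[Selection]\label{l:select}
Let $M$ be a directed multigraph in which every node has equal indegree and outdegree. Call a set of arcs {\em basic} if it consists of (a) all arcs with tail in some set of nodes, or (b) all arcs on undirected cycles of $M-F$, for some arc set $F$. Then every set of arcs is a Boolean combination of $O(1)$ basic sets.
\end{lemma}
\pf Each component of $M$ is strongly connected, so it has a spanning tree directed towards a root. Each node is the tail of at most one tree arc, and each tree arc is covered by a link. For a link $f$, let $\phi(f)$ be the link covering the tree arc that leaves the tail of $f$, provided that this arc exists and is covered only once. We have $\phi(f)\ne f$, since otherwise a cut would consist of two arcs in the same direction. So the links can be 3-colored with $f$ and $\phi(f)$ colored differently. Combining this coloring with that of Lemma~\ref{l:links} gives nine classes.

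Let $F$ be a subset of one class. The arcs on no cycle of $M-F$ are those of $F$ and the tree arcs all of whose covering links lie in $F$. Such a tree arc is covered only once, by Lemma~\ref{l:links}. By the first coloring, it shares its tail with no member of $F$. So $F$ is a set of type (a) minus a set of type (b). Every set of links is a union of nine such sets. Complementation gives the set of all tree arcs, and intersecting it with sets of type (a) gives all its subsets. \qed

We evaluate these Boolean combinations with commutators, following Barrington \cite{Bar}.

\begin{lemma}[Contacts]\label{l:contacts}
If $(A,B)$ is good, some controlled family joins every edge of $A\cup B$ at a fork of $A\cup B$.
\end{lemma}
\pf Let $\alpha$ and $\beta$ be moves along $A$ and $B$. At each contact, number the vertices of $B$ in the direction of $\beta$ so that the contact is $0,\dots,d$. Let $a$ be the first vertex after the contact in the direction of $\alpha$. It is not on $B$, and different contacts have different vertices $a$. Call the contact {\em opposed} if $d\ge1$ and $\alpha,\beta$ traverse it in opposite directions.

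{\em Step 1: one 3-cycle per contact.} The cycles of $\alpha\beta\alpha^{-1}$ arise from those of $\beta$ by replacing each vertex $x$ with $\alpha(x)$. The string $0,\dots,d$ becomes $a,0,\dots,d-1$ at an opposed contact, and $1,\dots,d,a$ at any other. Hence $\gamma=\beta^{-1}\alpha\beta\alpha^{-1}$ is the product, over all contacts, of the disjoint factors
\[
\begin{array}{ll}
(-1,\,a,\,0)&\text{if } d=0,\\
(-1,\,0)(d,\,a)&\text{if } d\ge1 \text{ and the contact is not opposed},\\
(-1,\,a)(d-1,\,d)&\text{if the contact is opposed}.
\end{array}
\]
Put $b=-1$ at opposed contacts and $b=d$ at the others. Define
\[
\theta_1=\beta\gamma^4\beta^{-1},\qquad \theta_j=(\gamma^3\beta^j\gamma^3\beta^{-j})^4\quad(j=2,4).
\]
The element $\theta_1$ acts as $(b,\,a,\,b+1)$ at contacts with $d=0$, and trivially elsewhere. For $j=2,4$, the element $\theta_j$ is trivial at contacts with $d=0$. At a contact with $d\ge1$, it is the fourth power of a product of four transpositions, two of which are $(b,\,a)$ and $(b+j,\,a)$. If $d\notin\{j-1,j\}$, the other two are disjoint from these and from each other, so the fourth power is $(b,\,a,\,b+j)$. If $d\in\{j-1,j\}$, three of the transpositions form a path on four points and the fourth is disjoint from it, so the fourth power is trivial. Thus $\theta_j$ is the product of the 3-cycles $(b,\,a,\,b+j)$ over a set $S_j$ of contacts, and every contact lies in $S_1\cup S_2\cup S_4$.

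{\em Step 2: Boolean operations.} Fix $j$ and write $S=S_j$ and $x_i=b+ij$. The {\em window} of a contact in $S$ is $\{a,x_{-2},\dots,x_7\}$. Windows are disjoint because gaps of $B$ have at least $50$ edges. For an even permutation $\sigma$ of these eleven symbols and $F\subseteq S$, let $\sigma_F$ act as $\sigma$ on the windows of $F$ and trivially elsewhere. Call $F$ {\em cheap} if all $\sigma_F$ have bounded length.

Conjugating $\theta_j$ by powers of $\beta^j$ gives $(x_i\,a\,x_{i+1})_S$ for $-2\le i\le6$. These 3-cycles generate $\mathbf{A_{11}}$, so $S$ is cheap. Since $\mathbf{A_{11}}$ is simple, $F$ is cheap as soon as $\sigma_F$ has bounded length for one $\sigma\ne1$. The identities
\[
\sigma_{S\setminus F}=\sigma_S\sigma_F^{-1},\qquad [\sigma_F,\tau_{F'}]=[\sigma,\tau]_{F\cap F'}
\]
show that a Boolean combination of boundedly many cheap sets is cheap.

{\em Step 3: basic sets.} Let $S^+$ be the set of contacts in $S$ that are not opposed. Let $M$ have the cycles of $A$ as nodes and the gaps of $B$, directed by $\beta$, as arcs. Its indegrees equal its outdegrees. Identify each contact with the gap that follows it. We show that each basic set of $M$ meets $S^+$ in a cheap set.

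For type (a), let $\alpha'$ be the restriction of $\alpha$ to the chosen cycles, and conjugate $(x_0\,x_1\,x_2)_S$ by $\alpha'$. At a contact of $S^+$ on a chosen cycle, the result is $(a\,x_1\,x_2)$. At every other contact, its support avoids $a,x_{-1},x_{-2}$. Its commutator with $(a\,x_{-1}\,x_{-2})_S$ is therefore $\sigma_F$, where $\sigma\ne1$ and $F$ is the required set. In particular, $S^+$ is cheap.

For type (b), let $\zeta$ be any move of $A\cup B$. It shifts each gap of $B$ forwards, backwards, or not at all. Conjugation by $\zeta^j$ turns the factors of $(x_2\,x_3\,x_4)_{S^+}$ into $(x_3\,x_4\,x_5)$, $(x_1\,x_2\,x_3)$, or $(x_2\,x_3\,x_4)$, respectively. The commutator with $(x_5\,x_6\,x_7)_{S^+}$ shows that the gaps in $S^+$ shifted forwards form a cheap set. The same holds for $\zeta^{-1}$, so the gaps in $S^+$ on any given cycle system form a cheap set. Now delete the gaps in an arc set $F$ from $A\cup B$, and cover the remaining edges that are not bridges by Lemma~\ref{l:cover}. The covered gaps are exactly the arcs on cycles of $M-F$.

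{\em Step 4: conclusion.} By Lemma~\ref{l:select}, all subsets of $S^+$ are cheap, with a uniform bound. So the 3-cycles inside the windows of $S^+$ form a controlled family. Take the union of these families over $j$ and over the four choices $(\alpha^{\pm1},\beta^{\pm1})$, and add the conjugates by $\alpha^{\pm1}$ and $\beta^{\pm1}$. For one of these choices, a given fork $v$ is the vertex $x_0=d$ of a contact in $S^+$, and $a=\alpha(v)$. The 3-cycle $(v\,a\,x_1)$ and its conjugates by $\alpha^{-1}$ and $\beta^{\pm1}$ join all edges at $v$. \qed

\subsection{Comparison with the Routing Number}

Identify a matching with the product of the transpositions on its edges. The {\em routing number} $\rt(G)$ is the least $t$ such that every permutation of $V$ is a product of $t$ matchings \cite{ACG}.

\begin{theorem}[Bounded Degree]\label{t:rt}
If $G$ has maximum degree at most $\Delta$ and every vertex is within distance $\rho$ of a fork, then $\diam(\G)=\Theta(\rt(G))$, with constants depending only on $\Delta$ and $\rho$.
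\end{theorem}
\pf Call a product of disjoint even permutations, each with support of bounded diameter, a {\em layer}. Layers have bounded length by Theorem~\ref{t:local}. Fix a maximal matching $J$ and an edge $\tau\in J$. For each edge $e$, choose an edge $f_e\in J$ that meets it.

Any matching splits into boundedly many matchings in which the sets $e\cup f_e$ are disjoint. Such a matching equals $(\prod ef_e)(\prod f_e)$, and the first factor is a layer. The second factor, multiplied by $\tau$ if necessary, is the product of a subset $J'\subseteq J$ of even size. Make two edges of $J$ adjacent if they are within distance two in $G$. This gives a connected graph of bounded degree on $J$. It has a subgraph whose nodes of odd degree are exactly $J'$. A proper edge coloring of this subgraph writes the product of $J'$ as a product of boundedly many layers.

An even permutation is thus a product of $O(\rt(G))$ layers and an even number of copies of $\tau$. Conjugating a layer by $\tau$ gives a layer, so these copies can be moved together and cancelled. Hence $\diam(\G)=O(\rt(G))$.

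Conversely, given disjoint pairs $(x_i,y_i)$, some even permutation sends each $x_i$ to $y_i$. In a shortest plan for it, the pebbles follow walks of length at most $\diam(\G)$, and each vertex lies on at most $\diam(\G)+1$ of them. Lemma~\ref{l:walks} below gives $\rt(G)=O(\diam(\G))$. \qed

\begin{lemma}[Walks to Matchings]\label{l:walks}
Let $G$ have maximum degree at most $\Delta$. Suppose that any disjoint pairs of vertices can be joined by walks of length at most $D$, with each vertex on at most $D$ walks. Then $\rt(G)=O(D)$.
\end{lemma}
\pf We use the theorem of Leighton, Maggs and Rao \cite{LMR}. Packets that follow edge-simple paths of length $O(D)$, with $O(D)$ paths through each edge, can be scheduled in $O(D)$ steps. In the schedule, at most one packet crosses an edge per step, and at most $\kappa$ packets in transit wait at the end of any edge, for an absolute constant $\kappa$.

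We may assume that $n$ is large. Partition $V$ into connected clusters of bounded size, each with at least $3\kappa+3$ vertices. Every permutation is a product of boundedly many involutions in which each cluster meets at most one transposition $(x_i\,y_i)$. For such an involution, shorten the walk from $x_i$ to $y_i$ to a sequence of distinct, consecutively adjacent clusters. Build a network with one directed triangle per cluster, all sharing a single vertex. Send packet $i$ around the triangles of its clusters in order, and take the schedule above.

Keep the pebble from $x_i$ in the cluster whose triangle its packet last entered, and the pebble from $y_i$ in its own cluster. A cluster holds at most $3\kappa+2$ of these pebbles, and at most one enters per step. The entering pebble can therefore be exchanged with a pebble that we are not tracking. The exchanges of one step are disjoint and local, so boundedly many matchings perform them. At the end, exchange each pair inside its cluster and undo all earlier matchings. \qed

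\begin{corollary}[Expanders]\label{c:expander}
If $G$ has bounded degree and its edge expansion is bounded below by a positive constant, then $\diam(\G)=\Theta(\log n)$. For fixed $d\ge3$, this holds with high probability for a random $d$-regular graph.
\end{corollary}
\pf Expansion bounds the length of paths of degree two vertices, so Theorem~\ref{t:rt} applies. Leighton and Rao \cite{LR} showed that any disjoint pairs in such a graph can be joined by paths of length and congestion $O(\log n)$. Lemma~\ref{l:walks} gives the upper bound. The lower bound holds because some two vertices are at distance $\Omega(\log n)$. Random $d$-regular graphs are 3-connected expanders with high probability \cite{Wor,Bol}. \qed

\section{Upper Bound in Terms of Forks}\label{sec:forks}

We now allow arbitrary degrees. All constants from here on are absolute.

\begin{theorem}[Forks]\label{t:forks}
We have $\diam(\G)=O(n^2/k)$. In particular, $\diam(\G)=O(n)$ if $G$ has minimum degree at least three.
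\end{theorem}

A 3-cycle inside $N[v]$, for a fork $v$, has length $O(1)$. To see this, take one cycle through each of three suitable edges at $v$, and apply Theorem~\ref{t:local} to their union. A {\em cell} is a set of three vertices that lies in $N[v]$ for some fork $v$, together with a fourth vertex of $N[v]$ called its {\em gate}. The gate does not belong to the cell.

For bounded $k$, Theorem~\ref{t:forks} follows from Theorem~\ref{t:yr}. Otherwise let $q=\lfloor\delta k\rfloor\ge1$ for a small constant $\delta>0$, and let $\sigma\ne1$ be a $q$-batch with support $X$. We will find an element $g$ of length $O(n)$ that carries the supports of the 3-cycles of $\sigma$ onto disjoint cells. Then $|g\sigma g^{-1}|=O(q)$, so $|\sigma|=O(n)$, and the theorem follows from Lemma~\ref{l:batch}.

\subsection{Delivering Pebbles with a Conveyor}

A {\em conveyor} is a digraph on a list $v_1=r,v_2,\dots,v_\ell$ of vertices of $G$, with three properties. Every vertex has an outgoing arc. Every arc leads to a later vertex or to the {\em root} $r$. Some spanning tree $T$, directed away from $r$, is such that each vertex and its descendants form an interval of the list. The arcs need not be edges of $G$.

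For use in Section~\ref{sec:general}, we also allow side tracks. A {\em chain} is a vertex set $C$ joined to the rest of $G$ by exactly two edges. A {\em lane} of $C$ is an acyclic digraph on $C$ with some {\em entries} and one {\em exit}, in which every vertex lies on a {\em route}, that is, a directed path from an entry to the exit. A lane disjoint from the list is attached as a {\em siding} by adding arcs from one list vertex, its {\em gate}, to all entries. We also add at least one arc from the exit, each such arc leading to a list vertex after the gate or to $r$.

Every directed cycle $Q$ of a conveyor with sidings passes through $r$. We write $\widehat Q$ for the permutation that advances the pebbles one step along $Q$. Let $c_1,\dots,c_m$ be a topological order of a lane. Induction on $j$ gives two facts about successive cycles passing through it.

{\em Filling.} If their routes pass through $c_1,\dots,c_j$ in turn, the $j$ pebbles that enter end up on $c_1,\dots,c_j$.

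{\em Emptying.} If their routes pass through $c_{m-j+1},\dots,c_m$ in turn, the pebbles that start on these vertices leave, one at each step.

\begin{lemma}[Conveyors]\label{l:conveyor}
Let $H$ be a 2-edge-connected subgraph of $G$, and let $r\in V(H)$.

1. There is a conveyor on $V(H)$ with root $r$ in which every directed cycle $Q$ has $|\widehat Q|\le2$. Moreover, $V(Q)$ is the vertex set of a connected bridgeless subgraph $H_Q\subseteq H$ of maximum degree at most four, in which consecutive vertices of $Q$ are at distance at most two.

2. Consider disjoint chains outside $H$ whose leaving edges all end in $H$. They split into two families, each of which can be attached as sidings to a conveyor on $V(H)$ so that $|\widehat Q|\le2$ for every directed cycle $Q$.

3. Let $C$ be a chain whose complement $C'$ induces a 2-edge-connected graph. Then $C$ and $C'$ have lanes such that $|\widehat Q|\le2$ whenever $Q$ is a route of $C$ followed by a route of $C'$. Two routes of $C'$, possibly trivial, are edge-disjoint paths of $G$ with the same ends.
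\end{lemma}
\pf 1. The {\em root} of a block of $H$ is its vertex nearest to $r$. Take an $st$-numbering of the block \cite{LEC}: its root is first, a neighbor of the root is last, and every other vertex has an earlier and a later neighbor. Direct all edges forwards, except one edge from the last vertex to the root. Then every vertex of the block lies on a directed cycle, and all directed cycles contain the root.

The {\em parent} of $v\ne r$ is the root of the unique block that contains $v$ as a non-root. Color the resulting tree on $V(H)$ properly with the colors {\em active} and {\em passive}, and give each block the color of its root. Define a digraph $D$ with two nodes $v^0,v^1$ for each vertex $v$. An arc $uv$ gives $u^0\to v^1$ if its block is active, and $u^1\to v^0$ if it is passive. Add a {\em waiting arc} $v^0\to v^1$ for active $v$, and $v^1\to v^0$ for passive $v$. Write the waiting arc as $v^{\rm in}\to v^{\rm out}$.

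Let $D_v$ be the part of $D$ on $v$ and its descendants. By induction from the leaves, $D_v$ is acyclic, is entered only at $v^{\rm in}$ and left only at $v^{\rm out}$, and has every node on a path between these two. Run a depth first search from $r^{\rm in}$, and order the nodes by decreasing finishing time. This order is topological, and the subtrees of the search tree are intervals. Each $D_v$ is also an interval, since its nodes finish consecutively, from $v^{\rm out}$ to $v^{\rm in}$. Finally, add the {\em return arc} $r^{\rm out}\to r^{\rm in}$.

The conveyor has an arc $uv$ whenever $D$ has a walk of two arcs from $u^0$ to $v^0$. List $r$ first and the other vertices in the order of their nodes $v^0$. The search tree, taken two arcs at a time, gives $T$. A directed cycle $Q$ lifts to a directed cycle of $D$, which contains both or neither of the nodes of each vertex. Its arcs from $0$-nodes to $1$-nodes therefore define a permutation $\mu_1$, and its other arcs define a permutation $\mu_2$. Neither uses an edge in both directions, so each is a move or the identity. We have $\widehat Q=\mu_2\mu_1$, and we take $H_Q$ to be the union of their cycles (the single vertex $r$ if $Q$ is a loop).

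2. For a chain $C$, contract $V\setminus C$ to an active root $z$, and build the acyclic digraph above, omitting the waiting arc of $z$. Its walks of two arcs define a lane of $C$. By reversing the block of $z$ if necessary, either of the two edges at $z$ can be made the entering one.

Let these two edges end at $u,u'\in V(H)$. The first family consists of the chains for which the lowest common ancestor of $u$ and $u'$ is active. The second family is handled by exchanging the colors on $H$. We may name $u,u'$ so that $u^0$ precedes $u'^1$. Indeed, either $D_u$ and $D_{u'}$ are disjoint intervals, or one of the vertices, say $u$, is the common ancestor, and then $u^0=u^{\rm in}$. Attach the chain to $D$ by identifying $z^0$ with $u^0$ and $z^1$ with $u'^1$. This gives a siding with gate $u$.

Lift a directed cycle $Q$ as before. Apart from a possible return arc, each of its arcs from a $1$-node to a $0$-node lies within a set formed by a passive vertex $p$ and its children. These sets are disjoint. We claim that in each set, the arcs project to a single directed path, cycle or loop. Inside a chain this follows as in part 1. For $p\in V(H)$, the cycle visits the interval $D_p$ in one stretch. No siding joins two different parts among $\{p^{\rm in}\}$, $\{p^{\rm out}\}$ and the $D_x$ for children $x$ of $p$, since its common ancestor would be $p$. So the stretch passes between these parts only along the arcs in question, which proves the claim.

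Each path so obtained lies in one passive block. Close it to a directed cycle by a path $R$ in that block. Let $\mu_2$ rotate all the resulting cycles. Let $\mu_1$ consist of the arcs of $Q$ from $0$-nodes to $1$-nodes and the reversed arcs of the paths $R$. Counting loops, the outdegree of a vertex in $\mu_1$ is its indegree in $\mu_2$, and conversely. So $\mu_1$ is a permutation, and it uses no edge in both directions. The pebbles moved along the paths $R$ go one step and return. Hence $\widehat Q=\mu_2\mu_1$.

3. Build the lanes of $C$ and $C'$ as in part 2, directing the two edges between them oppositely, and join the two digraphs along these edges. As in part 1, $|\widehat Q|\le2$. In the construction for $C'$, the block of $z$ with $z$ removed is acyclic, with one source and one sink. Its paths from source to sink are routes. An arc on all these paths would be a bridge of $G[C']$, so Menger's theorem gives two that are edge-disjoint. \qed

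\begin{lemma}[Delivery]\label{l:deliver}
Consider a conveyor together with disjoint cells and sidings outside its list, whose gates are in the list. Suppose that for each directed cycle $Q$, some element of length $O(1)$ preserves every cell and agrees with $\widehat Q$ outside the cells. Mark some pebbles on the list, and assign each to a cell or siding without exceeding its size. Then $O(n)$ moves deliver all marked pebbles. A siding is traversed only when one of its assigned pebbles enters, along a route of our choice.
\end{lemma}
\pf A marked pebble is {\em inbound} until it first occupies $r$, and then {\em outbound} until it is delivered. When an outbound pebble reaches the gate of its cell, exchange it at once with an unmarked pebble of the cell. A transposition inside the cell makes this permutation even, so it costs $O(1)$ moves.

Let $P_i$ be the path in $T$ from $r$ to $v_i$. A {\em step with target $v_i$} builds a directed cycle from $r$ and advances the pebbles along it. The cycle is built by the first applicable rule.
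\begin{itemize}
\item At a vertex holding an outbound pebble, follow $T$ towards its gate. If this vertex is the gate, pass through its siding by the route required for filling.
\item At a vertex of $P_i$ other than $v_i$, follow $P_i$.
\item Take any arc to a list vertex.
\end{itemize}
Thus outbound pebbles stay on their way, and delivered pebbles stay delivered.

For $i=2,\dots,\ell$ in turn, make steps with target $v_i$ as long as $v_i$ holds an inbound pebble. Inbound pebbles move only forwards or to $r$, so at stage $i$ none lies before $v_i$. A step whose cycle contains $v_i$ therefore ends the stage. In any other step, an outbound pebble leaves $P_i$. Since outbound pebbles move along $T$, one can appear on the current path $P_i$ in only two ways: it becomes outbound at $r$, or its vertex joins the path when $i$ increases. The first happens once per marked pebble. The second happens at most once per vertex, because subtrees are intervals. So there are at most $3n$ steps.

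No inbound pebbles remain. For $i=1,\dots,\ell$, make one step with target $v_i$ if $v_i$ holds an outbound pebble. By induction no outbound pebble lies before $v_i$, so the cycle reaches $v_i$ and clears it. After these steps, all marked pebbles are delivered. \qed

It remains to find cells. Choose an inclusion-maximal set $Z$, possibly empty, with $|N[Z]|\ge30|Z|$, and let $Y=N[Z]$. Fix a small constant $\varepsilon>0$; the constant $\delta$ is chosen small in terms of $\varepsilon$.

\subsection{Finding cells when $|Y|\ge\varepsilon k$}

In this case, the conveyor can avoid most neighbors of $Z$.

\begin{lemma}[Bypass]\label{l:bypass}
Every set $Z'\subseteq V$ with $|Z'|\ge2$ lies in a 2-edge-connected subgraph $H$ that contains at most $11|Z'|$ vertices of $N[Z']$.
\end{lemma}
\pf Let $U=N[Z']\setminus Z'$. Grow a tree $T$ from a vertex of $Z'$ by repeatedly adding a shortest path from $T$ to $Z'\setminus V(T)$. Only the first and last inner vertices of such a path can lie in $U$. So $T$ contains at most $2|Z'|$ vertices of $U$. Its leaves lie in $Z'$, so its forks and the vertices of $Z'$ cut it into at most $2|Z'|$ paths, called {\em segments}.

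For each edge $e$ of $T$, take a shortest path $P_e$ in $G-e$ between the two components of $T-e$. Again, only its first and last inner vertices can lie in $U$. If one does, reroute the adjacent end edge so that $P_e$ has an end in $Z'$. Say that $P_e$ covers the tree path between its ends, and take a minimal subfamily covering all edges of $T$. Its union $H$ with $T$ is 2-edge-connected.

Each chosen path covers an edge that no other chosen path covers. A path with an end in $Z'$ covers an initial or final part of any segment. So each segment contains such private edges of at most two of these paths. At most $4|Z'|$ chosen paths therefore have inner vertices in $U$, and $|U\cap V(H)|\le10|Z'|$. \qed

Apply the lemma to $Z'=Z\cup X$. Assign each vertex of $Y\setminus V(H)$ to a neighbor $z\in Z$, and group the vertices assigned to $z$ into triples. Each triple is a cell with gate $z$. For small $\delta$, the number of cells is at least
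\[
\frac{|Y|-11(|Z|+3q)-2|Z|}{3}\ \ge\ \frac{|Y|/2-33q}{3}\ \ge\ q.
\]
Lemma~\ref{l:conveyor}(1) and Lemma~\ref{l:deliver} now give the element $g$.

\subsection{Finding cells when $|Y|<\varepsilon k$}

In this case, the conveyor passes through the cells, and Theorem~\ref{t:local} restores their contents after each step.

By maximality of $Z$, every vertex has fewer than $30$ neighbors outside $Y$. So $F=G-Y$ has maximum degree below $30$, at most $30\varepsilon k$ edges join $F$ to $Y$, and $O(\varepsilon k)$ vertices lie within distance five of $Y$. Call a fork {\em remote} if its distance from $Y$ is at least five. All vertices within distance three of a remote fork have degree below $30$ in $G$. For small $\varepsilon$, there are at least $k/60$ remote forks.

Let $F_0$ be $F$ with its bridges deleted. For a component $D$ of $F_0$, let $d(D)$ count the edges of $G$ leaving $D$. A {\em station} is a remote fork that is a fork of $F_0$ or lies in a component with $d(D)=2$. If $Y$ is empty, all forks are stations. Otherwise every $d(D)$ is at least two. The bridges of $F$ form a forest on the components, so $\sum_D(d(D)-2)\le30\varepsilon k$. Hence the values $d(D)\ge3$ sum to at most $90\varepsilon k$. A remote fork that is not a station is the end of an edge leaving such a component. So there are $\Omega(k)$ stations, and we can keep $\Omega(k)$ of them whose balls of radius three are disjoint.

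A station has at least two neighbors in $F_0$. It forms a cell with two of them, and a third neighbor in $G$ serves as the gate. Fix a root $r$. Discard the stations whose cells meet $X\cup\{r\}$. If $r$ lies in a component with $d(D)=2$, also discard the at most two stations in it that are not forks of $F_0$. For small $\delta$, at least $q$ cells remain. Let $W$ be their union.

Take the conveyor of Lemma~\ref{l:conveyor}(1) with $H=G$. Remove $W$ from the list, and replace each directed path whose inner vertices lie in $W$ by an arc. The result is a conveyor on $V\setminus W$. Each of its directed cycles $Q'$ arises from an old cycle $Q$ by skipping $W$. We check the hypothesis of Lemma~\ref{l:deliver} for $Q'$.

The graph $K=H_Q\cup F_0$ is bridgeless and has bounded degree. If $Q$ meets the cell of a station $v$, then $v$ is a fork of $K$. This is clear if $v$ is a fork of $F_0$. Otherwise $v$ is an end of one of the two edges leaving its component $D$. The graph $H_Q$ is connected and bridgeless, meets $D$, and contains $r\notin D$, so it contains both these edges.

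The permutation $\widehat{Q'}\widehat Q^{-1}$ has one nontrivial cycle for each maximal run of vertices of $W$ on $Q$. This cycle acts on the run and the next vertex of $Q$. A run stays in one cell, so the cycle lies within distance three of that station in $K$. Group these cycles by station, and multiply each odd group by a transposition inside its cell. By Theorem~\ref{t:local}, the product $\pi$ of all groups has length $O(1)$. The element $\pi\widehat Q$ preserves every cell and agrees with $\widehat{Q'}$ outside $W$. Lemma~\ref{l:deliver} gives $g$, and the proof of Theorem~\ref{t:forks} is complete. \qed

\section{Group Diameters for General Graphs}\label{sec:general}

When there are few forks, chains take the place of cells. This leads to the main result.

\begin{theorem}[General Graphs]\label{t:general}
If $G$ has span $s$, then
\[
\diam(\G)=O(n^2/s+n\log n).
\]
If $s\le n/2$, then $\diam(\G)=\Omega(n^2/s)$.
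\end{theorem}
\pf If $k\ge s/100$, the upper bound follows from Theorem~\ref{t:forks}. Assume $k<s/100$, let $q=\lfloor s/100\rfloor$, and let $\sigma$ be a $q$-batch. Call the pebbles on its support {\em special}.

Lemma~\ref{l:chains} below gives disjoint chains of total size between $0.11s$ and $n/2$, whose deletion leaves a 2-edge-connected graph $H$. Split them into two families by Lemma~\ref{l:conveyor}(2). We first bring all special pebbles into $H$ by filling the chains with other pebbles. At any time, $H$ holds at least $n/2-3q\ge n/4$ pebbles that are not special. So two applications of Lemma~\ref{l:deliver} fill one family, the second continuing the filling order of the first. Then do the same for the other family.

Each chain contains a neighbor of a fork, so there are at most $k$ chains. The larger family therefore has room for at least $(0.055s-2k)/3\ge q$ triples, each within one chain. Apply Lemma~\ref{l:deliver} once more, sending the three pebbles of each 3-cycle to a common chain. Altogether we have an element $g$ of length $O(n)$ such that $g\sigma g^{-1}$ is a product of batches inside the chains. By Lemma~\ref{l:sort} below, $|\sigma|=O(n+s\log n)$. Lemma~\ref{l:batch} gives the upper bound.

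The lower bound is a potential argument, like those for chorded cycles in \cite{Foe,MY}. Take a series class with $L=n-s\ge n/2$ edges, and number the components of its ring by $\mathbb Z/L$. A move uses either none of these edges or all of them in a common direction. Define the {\em phase} of a pebble as the number of its component minus the net number of forward moves along the class so far. A move along the class carries $L$ pebbles to the next component, and changes the phases of the other $s$ pebbles by one. Other moves change no phase.

Choose a vertex $x_i$ in component $i$, and consider the permutation $x_i\mapsto x_{-i}$. If it is odd, multiply it by a transposition inside a component. In any plan for it, the phase of the pebble from $x_i$ changes by $-2i-t$ modulo $L$, with $t$ independent of $i$. Each residue occurs at most twice, so the phases change by $\Omega(L^2)$ in total. The plan has $\Omega(L^2/s)$ moves. \qed

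\begin{lemma}[Removable Chains]\label{l:chains}
If $k<s/100$, there are disjoint chains, with no edges between them and with total size between $0.11s$ and $n/2$, such that deleting any subfamily leaves a 2-edge-connected graph.
\end{lemma}
\pf We use the standard structure of 2-edge cuts \cite{NI}. Call two vertices equivalent if they are joined by three edge-disjoint paths. Identifying the vertices of each class and dropping loops gives a cactus, whose cycles are the series classes with at least two edges. For a class $U$, each component of $G-U$ is a chain. Replacing every such chain by an edge, possibly a loop, gives a multigraph $G_U$ on $U$ with no cut of fewer than three edges.

Take a centroid of the incidence tree of the nodes and cycles of the cactus, weighting each node by the size of its class. If the centroid is a class $U$, the {\em candidates} are the components of $G-U$. If it is a cycle, take for each class $U$ on it the components of $G-U$ other than the one containing the rest of the cycle. The candidates are disjoint, have no edges between them, and have at most $n/2$ vertices each. At most $L=n-s$ classes $U$ are used, and a class with more than one vertex consists of forks. So the candidates contain at least $n-L-k\ge0.99s$ vertices.

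The edges of $G_U$ can be covered by nine sets, each of which can be deleted without losing 2-edge-connectivity. This is the theorem of \cite{DJS}, and it can be seen as follows. The multigraph has three spanning trees with no edge common to all three \cite{Jae}. In each tree, every edge is covered by at least two links, so each color class of Lemma~\ref{l:links} can be deleted.

For each class $U$ used, keep the candidates in the one of these nine sets for which their total size is largest. The retained chains contain at least $0.11s$ vertices. Substituting a chain back for its edge preserves 2-edge-connectivity. Treating one class at a time, we see that any subfamily can be deleted. If the total size exceeds $n/2$, pass to a subfamily of total size between $n/4$ and $n/2$. \qed

\begin{lemma}[Sorting in a Chain]\label{l:sort}
Let $C$ be a chain with $|C|\le n/2$ such that $G-C$ is 2-edge-connected. A batch that moves $m\le n/8$ vertices, all in $C$, has length $O(|C|+m\log m)$.
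\end{lemma}
\pf Take the lanes of $C$ and its complement $C'$ from Lemma~\ref{l:conveyor}(3). Let $C_t$ be the last $t$ vertices of $C$ in topological order. We claim that every $m$-element set $X\subseteq C_t$, with $1\le m\le n/8$, can be carried onto $C_m$ in $O(t)$ moves.

Given the claim, conjugate the batch at cost $O(|C|)$ so that its support is $C_m$. Split its 3-cycles into two nearly equal groups. Conjugate each group onto a set $C_{m'}$ at cost $O(m)$, and recurse. A single 3-cycle on $C_3$ has length $O(1)$, as we check at the end. The total is $O(|C|+m\log m)$.

Since moves are reversible, it suffices to carry $X$ onto a set that depends only on $m$. The two routes in Lemma~\ref{l:conveyor}(3) meet their common vertices in the same order, so they form a string of cycles of $G$. Let $P=p_1\dots p_h$ be the route that takes a shorter side of each cycle. Let $p_0$ be the exit of $C$, with arcs to the entries of $C'$. Let $W$ consist of the vertices of $C'\setminus P$ that can be reached from some $p_i$ with $i\le2m+1$ by a directed path that otherwise lies in $C'\setminus P$. For $w\in W$, let $f(w)$ be the largest such $i$.

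We have $|W|\ge m$. If $h\le2m+1$, then $W=C'\setminus P$ has at least $n/2-2m-1\ge m$ vertices. Otherwise, consider the cycles containing the first $2m$ edges of $P$. If the shorter side of one has $j$ edges, its other side has at least $\max(j-1,1)\ge j/2$ inner vertices, all in $W$.

Order $W$ by $f$, breaking ties topologically, and let $w_1,\dots,w_m$ be the first $m$ vertices. Mark the pebbles on $X$. In $C$, use the routes that empty $C_t$, and arbitrary routes afterwards. Suppose that $w_1,\dots,w_{j-1}$ hold marked pebbles. In $C'$, use $P$ until the next marked pebble stands on $p_{f(w_j)}$. Then use a route that leaves $P$ there, passes through $w_j$, and follows $P$ from the point where it first returns.

The function $f$ does not decrease along this detour. Hence the vertices of the detour before $w_j$ are among $w_1,\dots,w_{j-1}$, and those after $w_j$ are not. So $w_1,\dots,w_j$ now hold marked pebbles. The remaining marked pebbles have not passed $p_{f(w_j)}$, and $f(w_{j+1})\ge f(w_j)$, so the process can continue. Every marked pebble leaves $C$ within $t$ steps and then advances at each step until it is stored. After at most $t+2m+2$ steps, the marked pebbles occupy $\{w_1,\dots,w_m\}$. This proves the claim.

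For the base case, empty $C_3$ in three steps. The vertex $p_1$ is a fork, since it has two neighbors in $C'$ and one in $C$. Each pebble from $C_3$ visits its neighbor $p_0$ during these six moves, so $C_3$ lies within distance seven of $p_1$. Take shortest paths from $p_1$ to the vertices of $C_3$ and three edges at $p_1$, and add a cycle through each of these boundedly many edges. Theorem~\ref{t:local}, applied to this subgraph, shows that a 3-cycle on $C_3$ has length $O(1)$. \qed

\begin{corollary}[Tightness]\label{c:tight}
1. There is a constant $c$ such that $\diam(\G)=\Theta(n^2/s)$ whenever $\diam(\G)\ge cn\log n$. In particular, a family of graphs has diameter $\Theta(n^2)$ if and only if its spans are bounded.

2. If $|E|=n+O(1)$, then $\diam(\G)=\Theta(n^2/s+n\log n)$. This includes a cycle with a chord of any span.

3. For all $5\le k\le n$, some graph with these parameters has $\diam(\G)=\Theta(n^2/k)$.
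\end{corollary}
\pf Part 1 follows from Theorem~\ref{t:general}. In part 2, there are $O(1)$ different moves and at least $n!/2$ group elements, so $\diam(\G)=\Omega(n\log n)$. For part 3, take the cycle $v_1\dots v_n$ with the chords $v_iv_{i+2}$ for $1\le i\le k-4$. Exactly $k$ vertices are forks or neighbors of forks, and $s<k$. Theorem~\ref{t:general} gives the lower bound if $k\le n/2$. For larger $k$, it suffices that two vertices are at distance $\Omega(n)$. \qed

\section{Conclusion}\label{sec:conclusion}

We have shown that a fully occupied graph needs substantially more than $n\log n$ moves only when it has a series class with nearly $n$ edges, and that the size of this class then determines the order of the diameter. Minimum degree three gives a linear bound. If the degrees are also bounded, rotations and exchanges along matchings are equally fast up to a constant factor. For 2-connected graphs, the upper bounds carry over to any number of pebbles in the synchronous model of \cite{MY}, by adding dummy pebbles as is done there. Random cubic graphs therefore need $\Theta(\log n)$ steps at every density.

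Our bounds do not give the order of the diameter for every individual graph. It remains open below $n\log n$ for graphs with large degrees or long paths of degree two vertices. We have also not tried to optimize the constants, or the time needed to compute the plans.

\begin{thebibliography}{99}
\bibitem{Wil} R.~M. Wilson, ``Graph puzzles, homotopy, and the alternating group,'' {\em J. Combin. Theory Ser. B}, vol.~16, 1974.
\bibitem{KMS} D.~Kornhauser, G.~Miller, and P.~Spirakis, ``Coordinating pebble motion on graphs, the diameter of permutation groups, and applications,'' in {\em Proc. FOCS}, 1984.
\bibitem{YR} J.~Yu and D.~Rus, ``Pebble motion on graphs with rotations: Efficient feasibility tests and planning algorithms,'' in {\em Algorithmic Foundations of Robotics XI}, 2015. arXiv:1205.5263.
\bibitem{Foe} K.-T. Foerster, L.~Groner, T.~Hoefler, M.~Koenig, S.~Schmid, and R.~Wattenhofer, ``Multi-agent pathfinding with $n$ agents on graphs with $n$ vertices: Combinatorial classification and tight algorithmic bounds,'' in {\em Proc. CIAC}, 2017.
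\bibitem{MY} L.~McManamon and J.~Yu, ``Makespan bounds for synchronous pebble motion on graphs,'' arXiv:2611.05839, 2026.
\bibitem{ACG} N.~Alon, F.~R.~K. Chung, and R.~L. Graham, ``Routing permutations on graphs via matchings,'' {\em SIAM J. Discrete Math.}, vol.~7, 1994.
\bibitem{Dem} E.~D. Demaine, S.~P. Fekete, P.~Keldenich, H.~Meijer, and C.~Scheffer, ``Coordinated motion planning: Reconfiguring a swarm of labeled robots with bounded stretch,'' {\em SIAM J. Comput.}, vol.~48, 2019.
\bibitem{NS} T.~Nakamigawa and T.~Sakuma, ``Structural origins of cubic complexity in pebble motion,'' arXiv:2503.20550.
\bibitem{Sey} P.~D. Seymour, ``Nowhere-zero 6-flows,'' {\em J. Combin. Theory Ser. B}, vol.~30, 1981.
\bibitem{DJS} M.~DeVos, T.~Johnson, and P.~Seymour, ``Cut coloring and circuit covering,'' manuscript, Princeton University.
\bibitem{Bar} D.~A. Barrington, ``Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$,'' {\em J. Comput. System Sci.}, vol.~38, 1989.
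\bibitem{LMR} F.~T. Leighton, B.~M. Maggs, and S.~B. Rao, ``Packet routing and job-shop scheduling in $O(\text{congestion}+\text{dilation})$ steps,'' {\em Combinatorica}, vol.~14, 1994.
\bibitem{LR} T.~Leighton and S.~Rao, ``Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms,'' {\em J. ACM}, vol.~46, 1999.
\bibitem{Wor} N.~C. Wormald, ``The asymptotic connectivity of labelled regular graphs,'' {\em J. Combin. Theory Ser. B}, vol.~31, 1981.
\bibitem{Bol} B.~Bollob\'as, ``The isoperimetric number of random regular graphs,'' {\em European J. Combin.}, vol.~9, 1988.
\bibitem{LEC} A.~Lempel, S.~Even, and I.~Cederbaum, ``An algorithm for planarity testing of graphs,'' in {\em Theory of Graphs (Rome, 1966)}, 1967.
\bibitem{NI} H.~Nagamochi and T.~Ibaraki, {\em Algorithmic Aspects of Graph Connectivity}. Cambridge University Press, 2008.
\bibitem{Jae} F.~Jaeger, ``Flows and generalized coloring theorems in graphs,'' {\em J. Combin. Theory Ser. B}, vol.~26, 1979.
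\end{thebibliography}

\end{document}
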